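# A direct proof of the BSDE representation for stochastic differential games with incomplete information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grün proved that the value of a zero-sum stochastic differential game with one informed player is the essential infimum, over belief martingales, of the solutions of a backward stochastic differential equation (BSDE). We give a short proof from the definition of the game, with no partial differential equation. Both inequalities come from one elementary aiming lemma, applied once for each player. The proof also gives nearly optimal martingales and strategies, with error $O(\sqrt h)$ on a time grid of mesh $h$.

## 1. Introduction

Two players control the drift of a nondegenerate diffusion, and only the minimizer knows which of $I$ payoffs is in force. Cardaliaguet and Rainer [7] proved that this game has a value. Grün [10, Theorem 3.4] represented the value by BSDEs.

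**Previous proofs.** The only proof of this representation that I know of is Grün's. She shows by Cameron–Martin shifts that the essential infimum is deterministic, establishes its regularity in time, state and belief, and proves a dynamic programming principle. She deduces that it is a viscosity subsolution and supersolution of an equation with a convexity constraint. She then applies Cardaliaguet's theorem [6] that the value is the unique solution of that equation.

For games without a state variable, Cardaliaguet and Rainer [8] had given two proofs. One uses the same uniqueness theorem, and the other quotes the convergence of a discrete scheme. With a state variable, such schemes were shown to converge in [11, 3], again by viscosity methods.

**What is new.** We prove Grün's theorem under her hypotheses, without viscosity solutions and without any earlier characterization of the value. We need no regularity or dynamic programming principle for the value or for the essential infimum. A finite backward recursion suffices. The tools are Girsanov's theorem, conditional distributions, elementary convexity and the basic theory of Lipschitz BSDEs.

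The proof has two by-products. The first is an $O(\sqrt h)$ error bound, which I have not found in the literature. The second is an admissible, nearly optimal strategy for the informed player. The construction in [10, §3.4] assumes a smooth value function and in general does not give an admissible strategy.

**The idea.** A player runs a private copy of the game, called the *guide*. There his own control is dictated by a BSDE, and he chooses the fictitious opponent's control himself. Isaacs' condition lets him choose that control and his real control so that, in every scenario, he does nearly as well in the real game as in the guide.

Guides and extremal aiming are due to Krasovskii and Subbotin [14]; see [2] for a stochastic version. Lemma 1 is also close to the form of Blackwell's approachability argument [5] given by Bernstein and Shimkin [4]. The change of measure follows Hamadène and Lepeltier [12], and the splitting of beliefs follows Aumann and Maschler [1]. Conditioning on the terminal belief is taken from [8, 10]. The recursion in Section 5 is a variant of those in [8, 11].

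## 2. Setting and theorem

Let $\Delta$ be the simplex of $\mathbb R^I$, with vertices $e_i$. Let $U,V$ be compact subsets of Euclidean spaces. The hypotheses are those of [10].

- The map $f=(b,l):[0,T]\times\mathbb R^d\times U\times V\to\mathbb R^d\times\mathbb R^I$ is bounded and continuous. It is Lipschitz in its first two variables, uniformly in the others.
- The matrices $\sigma(s,y)$ and $\sigma(s,y)^{-1}$, and the map $g:\mathbb R^d\to\mathbb R^I$, are bounded and Lipschitz.
- Isaacs' condition holds: for $\zeta=(z,q)\in\mathbb R^d\times\Delta$,
$$H(s,y,\zeta):=\min_u\max_v\ \zeta\cdot f(s,y,u,v)=\max_v\min_u\ \zeta\cdot f(s,y,u,v).\tag{1}$$

Fix $(t,x,p)\in[0,T)\times\mathbb R^d\times\Delta$. Filtrations are augmented in the usual way. Control paths are regarded as elements of the Polish spaces $L^1([t,T];U)$ and $L^1([t,T];V)$.

**The game.** Given a Brownian motion $B$ on $[t,T]$ and progressively measurable controls $u,v$, define the state and the payoff vector by
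$$dX^{u,v}_s=b(s,X^{u,v}_s,u_s,v_s)\,ds+\sigma(s,X^{u,v}_s)\,dB_s,\qquad X^{u,v}_t=x,$$
$$G(u,v)=\int_t^T l(s,X^{u,v}_s,u_s,v_s)\,ds+g(X_T^{u,v})\in\mathbb R^I.$$

A *strategy* of Player 1 consists of an independent random seed $\omega$ and a measurable map $u=\alpha(\omega,B,v)$ with some delay $\tau>0$. This means that $u|_{[t,s+\tau]}$ depends only on $\omega$ and $(B,v)|_{[t,s]}$, for every $s$. A strategy is *pure* if it ignores its seed. Strategies $\beta$ of Player 2 are defined symmetrically. Because of the delay, two strategies determine a unique pair of controls.

Player 1 knows the scenario $i$, so he chooses a tuple $\bar\alpha=(\alpha_1,\dots,\alpha_I)$. Set
$$J(\bar\alpha,\beta)=\sum_ip_i\,E_{\alpha_i,\beta}\,G_i(u,v),\qquad \mathbf V=\inf_{\bar\alpha}\sup_\beta J(\bar\alpha,\beta).$$
By Fubini's theorem, the supremum may be restricted to pure $\beta$.

By [7], $\mathbf V$ also equals $\sup\inf J$, but the proof below does not use this. In [10] the seeds come from a fixed class of probability spaces. This gives the same value, because allowing all seeds can only lower $\inf\sup J$ and raise $\sup\inf J$.

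**The BSDE.** Let $(\mathbf p,W)$ be the canonical pair of a càdlàg $\Delta$-valued path and a continuous $\mathbb R^d$-valued path, with joint filtration $(\mathcal F_s)$. Let $\mathcal P(t,p)$ be the set of laws under which, in this filtration:

- $W$ is a Brownian motion on $[0,T]$;
- $\mathbf p$ is a martingale, equal to $p$ before time $t$;
- $\mathbf p_T\in\{e_1,\dots,e_I\}$, and $\mathbf p_T$ is independent of $W$;
- $\mathbf p$ is orthogonal to $W$, that is, $\langle\mathbf p^c,W\rangle=0$.

For $P\in\mathcal P(t,p)$, consider on $[t,T]$ the equations
$$X_s=x+\int_t^s\sigma(r,X_r)\,dW_r,\tag{2}$$
$$Y_s=\mathbf p_T\cdot g(X_T)+\int_s^TH(r,X_r,Z_r,\mathbf p_r)\,dr-\int_s^TZ_r\cdot dX_r-N_T+N_s.\tag{3}$$
Equation (3) is a Lipschitz BSDE. It has a unique square-integrable solution $(Y,Z,N)$ in which $N$ is a martingale orthogonal to $W$ with $N_t=0$ [9, §5]. As in [10], put $Y^P_{t-}=E_P[Y_t\mid\mathcal F_{t-}]$. All laws in $\mathcal P(t,p)$ agree on $\mathcal F_{t-}$, and the essential infimum below refers to their common restriction.

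For $n\ge1$, put $h=(T-t)/n$ and $t_k=t+kh$. We call $[t_k,t_{k+1})$ *step $k$*. Constants $C$ depend only on $T,d,I$ and on the bounds and Lipschitz constants above.

**Theorem.** *We have*
$$\mathbf V=\operatorname*{ess\,inf}_{P\in\mathcal P(t,p)}Y^P_{t-}.$$
*More precisely, the following hold for every $n$.*

**(a)** *For every $P\in\mathcal P(t,p)$, we have $\mathbf V\le Y^P_{t-}$ almost surely.*

**(b)** *There is $P_n\in\mathcal P(t,p)$, under which $\mathbf p$ is constant on each step, such that $Y^{P_n}_{t-}$ is deterministic and at most $\mathbf V+C\sqrt h$.*

The displayed formula is Grün's theorem. It follows from (a) and (b) by letting $n\to\infty$.

## 3. Three tools

### Aiming

By homogeneity and continuity, (1) holds for all $\zeta$ in the cone $K=\mathbb R^d\times\mathbb R_+^I$. Fix dense sequences in $U$ and $V$. For $\zeta\in K$, let $u^*(s,y,\zeta)$ and $v^*(s,y,\zeta)$ be their first terms satisfying
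$$\max_v\zeta\cdot f(s,y,u^*,v)\le H(s,y,\zeta)+h,\qquad \min_u\zeta\cdot f(s,y,u,v^*)\ge H(s,y,\zeta)-h.\tag{4}$$
These maps are Borel and take countably many values.

Let $\Pi$ be the Euclidean projection onto $K$. For $s$ in step $k$, put $\underline s=t_{(k-1)^+}$. Looking back one extra step will give our strategies the required delay.

**Lemma 1.** *Let $(u,v)$ and $(u',v')$ be two pairs of controls for the same filtration and Brownian motion. Let $R$ be either $X^{u,v}$ or $X^{u',v'}$, and set*
$$D_s=\int_t^s\big[f(r,R_r,u_r,v_r)-f(r,R_r,u'_r,v'_r)\big]\,dr.$$
*Suppose that $u$ and $v'$ follow the aiming rule*
$$u_s=u^*(\underline s,R_{\underline s},\Pi D_{\underline s}),\qquad v'_s=v^*(\underline s,R_{\underline s},\Pi D_{\underline s}).\tag{5}$$
*Then, whatever $u'$ and $v$ are,*
$$E\max_i\big[G_i(u,v)-G_i(u',v')\big]\le C\sqrt h.$$

*Proof.* Put $F_s=f(\underline s,R_{\underline s},u_s,v_s)-f(\underline s,R_{\underline s},u'_s,v'_s)$. By (4), $\Pi D_{\underline s}\cdot F_s\le2h$. Also $|\Pi D_s-\Pi D_{\underline s}|\le Ch$ and $|\dot D_s-F_s|\le C(h+|R_s-R_{\underline s}|)$. Hence, for almost every $s$,
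$$\frac12\frac d{ds}|\Pi D_s|^2=\Pi D_s\cdot\dot D_s\le Ch+|\Pi D_s|^2+C|R_s-R_{\underline s}|^2.$$
Since $E|R_s-R_{\underline s}|^2\le Ch$, Gronwall's lemma gives $E|\Pi D_s|^2\le Ch$.

Let $\rho=X^{u,v}-X^{u',v'}$, and let $D^b$ consist of the first $d$ coordinates of $D$. Then $|D^b|\le|\Pi D|$. Since $R$ is one of the two states, the Lipschitz bounds give
$$\rho_s=D_s^b+\int_t^sO(|\rho_r|)\,dr+\int_t^sO(|\rho_r|)\,dB_r.$$
A second use of Gronwall's lemma gives $E|\rho_s|^2\le Ch$. Finally, for every $i$,
$$G_i(u,v)-G_i(u',v')\le|\Pi D_T|+C\int_t^T|\rho_s|\,ds+C|\rho_T|.\qquad\blacksquare$$

### The guide

Let $W$ be a Brownian motion on a filtered space with probability $Q$, and let $X$ solve (2). Given *guide controls* $\tilde u,\tilde v$, put $\theta_s=\sigma(s,X_s)^{-1}b(s,X_s,\tilde u_s,\tilde v_s)$ and
$$B_s=W_s-W_t-\int_t^s\theta_r\,dr,\qquad \Gamma=\mathcal E\Big(\int_t^\cdot\theta_r\cdot dW_r\Big),\qquad\tilde Q=\Gamma_TQ.\tag{6}$$
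The process $\theta$ is bounded. By Girsanov's theorem, $B$ is a $\tilde Q$-Brownian motion, and $X=X^{\tilde u,\tilde v}$ under $\tilde Q$. Moreover $\tilde Q=Q$ on $\mathcal F_t$, and square-integrable $Q$-martingales orthogonal to $W$ remain martingales under $\tilde Q$.

Suppose that $dY=-H(s,X,Z,q)\,ds+Z\cdot dX+dN$ on $[r,r']$, where $q$ is an adapted $\Delta$-valued process and $(Y,Z,N)$ has the integrability and orthogonality required in (3). Substituting $dX=b\,ds+\sigma\,dB$ gives
$$\tilde E\Big[Y_{r'}-Y_r+\int_r^{r'}q_s\cdot l\,ds\Big]=\tilde E\int_r^{r'}\big[(Z_s,q_s)\cdot f-H(s,X_s,Z_s,q_s)\big]\,ds.\tag{7}$$
Here and below, $f$ and $l$ without arguments are evaluated at $(s,X_s,\tilde u_s,\tilde v_s)$. The $dB$-integral has mean zero because $\Gamma_T\in L^2(Q)$ implies $\tilde E(\int|Z|^2ds)^{1/2}<\infty$.

### Sampling the guide

In the actual game a player observes $B$ and must generate his guide himself. He does so as follows.

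Write $\delta_kB=(B_s-B_{t_k})_{t_k\le s\le t_{k+1}}$. The player keeps a record $M_k$ in a Polish space, with $M_0$ constant. His *history* $\mathsf h_k$ consists of $M_k$ and the opponent's control on $[t,t_k]$. A *sampling strategy* has two rules:

- On step $k$, play a constant control given by a Borel function of $\mathsf h_{(k-1)^+}$.
- At time $t_{k+1}$, draw $M_{k+1}$ from a probability kernel $\kappa_k(\mathsf h_k,\delta_kB)$.

A draw from such a kernel can be written as a Borel function of its arguments and an independent uniform variable [13, Lemma 3.22]. So these rules define a strategy with seed in $[0,1]^n$ and delay $h$.

**Lemma 2.** *Fix a sampling strategy and an opposing strategy with seed $\omega$. Suppose that some filtered probability space carries a Brownian motion $B$, an $\mathcal F_t$-measurable copy of $\omega$, and $\mathcal F_{t_k}$-measurable records $M_k$. Let $u,v$ be the controls that the two strategies compute from these. Suppose that, for each $k$, the conditional law of $M_{k+1}$ given*
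$$(\omega,M_0,\dots,M_k,\delta_0B,\dots,\delta_kB)$$
*is $\kappa_k(\mathsf h_k,\delta_kB)$. Then $(\omega,G(u,v))$ has the same law as in the actual game.*

*Proof.* The variables $\omega,\delta_0B,M_1,\delta_1B,M_2,\dots$ have the same successive conditional laws in both models. The controls are the same functions of them. So $(\omega,B,u,v)$ has the same law in both models. The state is the limit in probability of its Euler approximations, which are functions of $(B,u,v)$. $\blacksquare$

## 4. Proof of (a): from a martingale to a strategy

Fix $P\in\mathcal P(t,p)$ and the solution of (3). Let $A\in\mathcal F_{t-}$ have positive probability, and put $Q=P(\,\cdot\mid A)$. It suffices to prove $\mathbf V\le E_QY_t$, because $E_QY_t=E_P[Y^P_{t-}\mid A]$ and $A$ is arbitrary. Conditioning on $A$ preserves all martingale properties on $[t,T]$, and $E_Q\mathbf p_T=p$.

Scenarios with $p_i=0$ play no role. For the others, let $Q_i=Q(\,\cdot\mid\mathbf p_T=e_i)$. Its density process with respect to $Q$ is $\mathbf p^i/p_i$, which is orthogonal to $W$. So $W-W_t$ is also a $Q_i$-Brownian motion.

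**The two plays.** Put $\tilde u_s=u^*(s,X_s,Z_s,\mathbf p_s)$. Given a pure strategy $\beta$, define the following on each step in turn:

1. $u$ and $\tilde v$ by the aiming rule (5), with first pair $(u,v)$, second pair $(\tilde u,\tilde v)$, and $R=X$;
2. $B$ and $\Gamma$ by (6);
3. $v=\beta(B,u)$.

Put $\tilde Q=\Gamma_TQ$ and $\tilde Q_i=\Gamma_TQ_i$. Under each of these measures, $B$ is a Brownian motion and $X=X^{\tilde u,\tilde v}$. Since $\mathbf p$ is a $\tilde Q$-martingale, (7) and (4) give
$$\sum_ip_i\tilde E_iG_i(\tilde u,\tilde v)=\tilde E\big[\mathbf p_T\cdot G(\tilde u,\tilde v)\big]=\tilde E\Big[\int_t^T\mathbf p_s\cdot l\,ds+Y_T\Big]\le E_QY_t+Th.$$
Lemma 1, applied under each $\tilde Q_i$, now yields
$$\sum_ip_i\tilde E_iG_i(u,v)\le E_QY_t+C\sqrt h.\tag{8}$$

**The strategy.** We realize the play under $\tilde Q_i$ by a sampling strategy $\alpha_i$ that does not depend on $\beta$.

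For $k\ge1$, let $M_k$ be the path of $(\mathbf p,W)$ up to time $t_k$. Every $\mathcal F_{t_k-}$-measurable variable is almost surely a Borel function of $M_k$. This applies to $\Gamma_{t_k}$ and to $(X,\tilde u,v)|_{[t,t_k]}$. By induction, rule (5) expresses the values of $u$ and $\tilde v$ on step $k$ as Borel functions of $\mathsf h_{(k-1)^+}$. These functions do not depend on $\beta$, because $X$ and $\tilde u$ do not. Write $a_k=a_k(\mathsf h_k)$ for the value of $\tilde v$ on step $k$.

For each of the countably many values $a$ of $v^*$, define $B^a$ and $\Gamma^a$ by (6) with $\tilde v\equiv a$. Let $\kappa_k^{i,a}$ be the conditional law of $M_{k+1}$ given $(M_k,\delta_kB^a)$ under $\Gamma^a_TQ_i$. The strategy $\alpha_i$ plays $u$ by rule (5) and draws $M_{k+1}$ from $\kappa_k^{i,a_k}(M_k,\delta_kB)$.

We check the hypothesis of Lemma 2. For fixed $\beta$, the event $\{a_k=a\}$ is determined by $M_k$. On this event,
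$$\delta_kB=\delta_kB^a,\qquad \Gamma_{t_{k+1}}/\Gamma^a_{t_{k+1}}=\Gamma_{t_k}/\Gamma^a_{t_k}.$$
The last ratio is a function of $M_k$, so it does not affect conditional laws given $(M_k,\delta_kB)$. Under $\tilde Q_i$, the conditional law of $M_{k+1}$ given $(M_k,\delta_kB)$ is therefore $\kappa_k^{i,a_k}(M_k,\delta_kB)$. The earlier records and increments are functions of $M_k$, so Lemma 2 applies.

Thus the left side of (8) equals $J(\bar\alpha,\beta)$ for every pure $\beta$, and
$$\mathbf V\le\sup_\beta J(\bar\alpha,\beta)\le E_QY_t+C\sqrt h.\tag{9}$$
Letting $n\to\infty$ proves (a). $\blacksquare$

## 5. The measure $P_n$

We define bounded continuous functions $w_k$ on $\mathbb R^d\times\Delta$, convex in the second variable. Start from $w_n(y,q)=q\cdot g(y)$ and suppose that $w_{k+1}$ is given.

**One step with a frozen belief.** For square-integrable $\mathcal F_{t_k}$-measurable data $(y,q)$, let $dX=\sigma(s,X)\,dW$ with $X_{t_k}=y$. In the filtration generated by $(y,q)$ and the increments of $W$, solve
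$$Y_s=w_{k+1}(X_{t_{k+1}},q)+\int_s^{t_{k+1}}H(r,X_r,Z_r,q)\,dr-\int_s^{t_{k+1}}Z_r\cdot dX_r.\tag{10}$$
For deterministic data, $Y_{t_k}$ is a number, which we call $\varphi_k(y,q)$. By comparison, $|\varphi_k|\le\sup|w_{k+1}|+Ch$.

Recall the stability estimate [9, §2] for two BSDEs with terminal values $\chi,\chi'$ and uniformly Lipschitz drivers $F,F'$:
$$\sup_sE|Y_s-Y'_s|^2\le C\,E\Big[|\chi-\chi'|^2+\int|F(s,Z_s)-F'(s,Z_s)|^2ds\Big].$$
The function $H$ is continuous and $|H|\le C(1+|z|)$. By dominated convergence, $Y_{t_k}$ therefore depends continuously in $L^2$ on the data. In particular $\varphi_k$ is continuous. Approximating random data by finitely valued functions of them gives
$$Y_{t_k}=\varphi_k(y,q)\quad\text{for random data as well.}\tag{11}$$

**Splitting.** Let $w_k(y,\cdot)$ be the convex envelope of $\varphi_k(y,\cdot)$ on $\Delta$. Extend $\varphi_k(y,\cdot)$ to $\mathbb R_+^I$ by positive homogeneity. The extension is jointly continuous. By Carathéodory's theorem [15, Corollary 17.1.5], convex combinations of $I$ points suffice to compute the envelope. Hence
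$$w_k(y,q)=\min_\pi\sum_{j=1}^I\varphi_k\big(y,(q_i\pi_{ij})_{i\le I}\big),$$
where $\pi$ ranges over the stochastic $I\times I$ matrices. This is the minimum of a continuous function over a fixed compact set. So $w_k$ is bounded and continuous, and there is a Borel minimizer $\pi(y,q)$.

Choose the point $(q_i\pi_{ij}/\lambda_j)_{i\le I}$ with probability $\lambda_j=\sum_iq_i\pi_{ij}$. This defines a Borel map $S_k$ with values in $\Delta$ such that, for $\xi$ uniform on $[0,1]$,
$$E\,S_k(y,q,\xi)=q,\qquad E\,\varphi_k\big(y,S_k(y,q,\xi)\big)=w_k(y,q).\tag{12}$$
For $k=n$, put $\varphi_n=w_n$ and let $S_n$ choose $e_i$ with probability $q_i$. Then (12) holds for $k=n$ too.

**The martingale.** Take a Brownian motion $W$, the solution $X$ of (2), and independent uniform variables $\xi_0,\dots,\xi_n$. Define
$$q^{-1}=p,\qquad q^k=S_k(X_{t_k},q^{k-1},\xi_k)\quad(0\le k\le n).$$
Let $\mathbf p$ equal $p$ before $t$, $q^k$ on step $k$, and $q^n$ from time $T$ on.

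By (12), $\mathbf p$ is a martingale with no continuous martingale part, and $E[q^n\mid W]=p$. Since $q^n$ is a vertex, the last identity says that $q^n$ is independent of $W$. So the law $P_n$ of $(\mathbf p,W)$ belongs to $\mathcal P(t,p)$.

On step $k$, let $(Y,Z)$ solve (10) with data $(X_{t_k},q^k)$, and put $Y_T=q^n\cdot g(X_T)$. By (11), the jump of $Y$ at $t_k$, for $1\le k\le n$, is
$$\varphi_k(X_{t_k},q^k)-w_k(X_{t_k},q^{k-1}).$$
By (12), it has mean zero given $(W,\xi_0,\dots,\xi_{k-1})$. The accumulated jumps thus form a bounded martingale $N$ orthogonal to $W$, and $(Y,Z,N)$ is the solution of (3). Applying (12) with $k=0$ gives
$$Y^{P_n}_{t-}=w_0(x,p).\tag{13}$$

## 6. Proof of (b): a reply to any informed strategy

Fix $\bar\alpha$. By (13), it suffices to find $\beta$ with $J(\bar\alpha,\beta)\ge w_0(x,p)-C\sqrt h$.

Regard $\bar\alpha$ as a single strategy $\alpha$. Its seed $\omega$ consists of a scenario $\iota$ of law $p$ and the seeds of $\alpha_1,\dots,\alpha_I$. The payoff $J$ is then the expectation of $G_\iota$.

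Under a probability $Q$, let $W$ be a Brownian motion on $[t,T]$ independent of $\omega$, with $W_t=0$. Let $(\mathcal F_s)$ be generated by $\omega$ and $W$, and let $X$ solve (2).

**The two plays.** Player 2's record is $M_k=W|_{[t,t_k]}$, so his history is $\mathsf h_k=(W,u)|_{[t,t_k]}$. Suppose that all controls are defined up to time $t_k$, where $k<n$. Set
$$\mathcal G_k=\sigma(\mathsf h_k),\qquad \mathcal G_k^+=\mathcal G_k\vee\sigma(\delta_kW),\qquad q^k=E_Q[e_\iota\mid\mathcal G_k].$$
On step $k$, define in order:

1. $\tilde u$ and $v$ by the aiming rule (5), now with first pair $(\tilde u,\tilde v)$, second pair $(u,v)$, and $R=X$;
2. $\tilde v_s=v^*(s,X_s,Z_s,q^k)$, where $(Y,Z)$ solves (10) with data $(X_{t_k},q^k)$;
3. $B$ and $\Gamma$ by (6);
4. $u=\alpha(\omega,B,v)$.

Finally put $q^n=e_\iota$ and $\tilde Q=\Gamma_TQ$. Note that $q^0=p$.

By induction, the value of $v$ on step $k$ is almost surely a Borel function of $\mathsf h_{(k-1)^+}$. Also, the processes $X,\tilde u,\tilde v,B,\Gamma$ on $[t,t_{k+1}]$ are $\mathcal G_k^+$-measurable. Hence, for every bounded $\mathcal F_{t_k}$-measurable $\eta$,
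$$\tilde E[\eta\mid\mathcal G_k^+]=E_Q[\eta\mid\mathcal G_k^+]=E_Q[\eta\mid\mathcal G_k].\tag{14}$$
The first equality is Bayes' formula, since $\Gamma_{t_{k+1}}$ is $\mathcal G_k^+$-measurable. The second holds because $\delta_kW$ is independent of $\mathcal F_{t_k}$ under $Q$.

**The guide's payoff.** Taking $\eta=e_\iota$ in (14) and using the tower property gives
$$\tilde E[e_\iota\mid\mathcal G_k^+]=\tilde E[q^{k+1}\mid\mathcal G_k^+]=q^k.$$
It follows that
$$\begin{aligned}
\tilde E\Big[\int_{t_k}^{t_{k+1}}l_\iota\,ds+w_{k+1}(X_{t_{k+1}},q^{k+1})\Big]
&\ge\tilde E\Big[\int_{t_k}^{t_{k+1}}q^k\cdot l\,ds+w_{k+1}(X_{t_{k+1}},q^k)\Big]\\
&\ge\tilde E\,\varphi_k(X_{t_k},q^k)-h^2\\
&\ge\tilde E\,w_k(X_{t_k},q^k)-h^2.
\end{aligned}$$
The first inequality is Jensen's, conditionally on $\mathcal G_k^+$. The second follows from (7), (4) and (11). The third is $\varphi_k\ge w_k$.

Summing over $k$ gives $\tilde EG_\iota(\tilde u,\tilde v)\ge w_0(x,p)-Th$. Lemma 1, applied under $\tilde Q$, then gives
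$$\tilde EG_\iota(u,v)\ge w_0(x,p)-C\sqrt h.\tag{15}$$

**The strategy.** Let $\kappa_k$ be the conditional law of $M_{k+1}$ given $(\mathsf h_k,\delta_kB)$ under $\tilde Q$. Let $\beta$ be the sampling strategy that uses these kernels and plays $v$ as above.

We have $\mathcal G_k\subset\sigma(\mathsf h_k,\delta_kB)\subset\mathcal G_k^+$. So (14) shows that $\mathcal F_{t_k}$ and $\mathcal G_k^+$ are conditionally independent under $\tilde Q$ given $(\mathsf h_k,\delta_kB)$. Since $M_{k+1}$ is $\mathcal G_k^+$-measurable, its conditional law given $\mathcal F_{t_k}\vee\sigma(\delta_kB)$ is still $\kappa_k(\mathsf h_k,\delta_kB)$.

Lemma 2 therefore applies, and the left side of (15) equals $J(\bar\alpha,\beta)$. This proves (b) and completes the proof of the theorem. $\blacksquare$

**Corollary.** *We have $0\le w_0(x,p)-\mathbf V\le C\sqrt h$, uniformly in $(t,x,p)$. The strategy of Section 4, with $P=P_n$ and $A$ the whole space, is $C\sqrt h$-optimal for the informed player.*

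*Proof.* Combine (a), (b), (9) and (13). $\blacksquare$
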